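# Spectra of Tambara tensor-triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tambara tensor-triangulated categories are equivariant generalizations of tensor-triangulated categories, equipped with restriction, induction and norm functors. They have been conjectured to have a geometry which compares to Nakaoka spectra as Balmer spectra compare to Zariski spectra. We construct this geometry for every finite group and every compatible pair of transfer systems: we classify the prime and radical ideals, and we construct the comparison map. When all norms are present, we show that a natural comparison map which is continuous for Nakaoka's topology sees only the underlying ring. A second topology makes our map continuous and carries a structure sheaf. This gives a theory of Tambara schemes, in which the comparison map is the affinization. We apply the results to finite $G$-spectra, equivariant $K$-theory and equivariant perfect complexes.

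## 1. Introduction

### 1.1. Context

Let $G$ be a finite group. The categories $\mathsf{Sp}_H^\omega$ of finite genuine $H$-spectra, for $H\le G$, are linked by restriction, induction, conjugation and the Hill–Hopkins–Ravenel norms [HHR]. These functors obey the same relations as the structure maps of a Tambara functor. Elmanto and Haugseng [EH] made this precise, and found the same structure on modules over any $G$-commutative ring spectrum and on equivariant perfect complexes.

The geometry of a single tensor-triangulated (tt-)category $\mathcal T$ rests on three theorems of Balmer [Bal05, Bal10]. The spectrum $\mathrm{Spc}(\mathcal T)$ classifies the radical ideals, it is a locally ringed space, and it has a natural comparison map
$$\mathrm{Spc}(\mathcal T)\to \mathrm{Spec}(\mathrm{End}(\mathbb 1)),\qquad \mathsf Q\mapsto\{f\mid \mathrm{cone}(f)\notin \mathsf Q\}.$$
An equivariant version of this theory has been conjectured, with a comparison map landing in Nakaoka's spectrum [Nak12a] of the endomorphism Tambara functor of the unit. This conjecture is a stated motivation for recent computations of Nakaoka spectra [CCM+, BQS].

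Balchin, Quigley and Spitz [BQS, §7] tested the idea on finite $C_2$-spectra. They defined ideals, primes and a topology in that example, listed the primes, and identified two obstacles. First, equivariant primes are not levelwise prime, so Balmer's construction through local rings is unavailable. Second, the evident comparison map is not continuous. In this paper we resolve both problems and prove equivariant forms of all three of Balmer's theorems.

### 1.2. Main results

Fix a compatible pair $(\mathcal O_m,\mathcal O_a)$ of transfer systems, which specifies the available norms and transfers. The *complete case* is the one where all are available. A *Tambara tt-category* $\mathcal K$ (Definition 2.2) consists of tt-categories $\mathcal K(H)$ and functors satisfying the Tambara relations up to isomorphism. We impose no coherence on these isomorphisms. The endomorphism rings of the units nevertheless form a Tambara functor $R_{\mathcal K}$. We write $\mathrm{Spc}(\mathcal K)$ for the *Balmer–Nakaoka spectrum* of prime ideals of $\mathcal K$.

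A *geometric point* is a pair $(H,\mathsf Q)$, where $\mathsf Q$ is a Balmer prime of $\mathcal K(H)$ containing all available transfers from proper subgroups. It is *reduced* if there is no proper normal subgroup $K$ of $H$ with $(K,H)\in\mathcal O_m$ and $(\mathrm{nm}_K^H\mathrm{res}^H_K)^{-1}\mathsf Q\subseteq\mathsf Q$.

**Theorem A** (Theorems 3.7 and 3.8). *The primes of a Tambara tt-category $\mathcal K$ are in bijection with the conjugacy classes of reduced geometric points. The space $\mathrm{Spc}(\mathcal K)$ is spectral, and its Thomason subsets classify the radical ideals of $\mathcal K$.*

Lemma 3.2 determines the inclusions between primes, and hence the topology. The description of the primes applies to Tambara functors as well, where we use it as a tool. On that side it follows ideas of Lewis for Green functors [Lew] and the ghost constructions of [CMQ+, CCM+]; see also Wisdom's stratification [Wis]. Chan–Spitz [CS] and Heard [Hea] treated radicals and spectrality for complete Tambara functors.

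Next we show that the discontinuity found in [BQS] cannot be avoided by a better choice of map.

**Theorem B** (Theorem 4.6). *In the complete case, any natural map $\mathrm{Spc}(\mathcal K)\to\mathrm{Spec}(R_{\mathcal K})$ which is continuous for Nakaoka's topology takes values in the primes pulled back from the underlying ring $R_{\mathcal K}(e)$.*

The solution uses a distinction which is invisible without a group. Call an element or object $a$ *regular* modulo a prime if all its multiplicative translates (norms of restrictions of conjugates) are non-zero-divisors modulo that prime. Let $\mathrm{Reg}(a)$ be the set of such primes, and let $\mathrm{Van}(a)$ be the set of primes containing $a$. For the trivial group these sets are complementary, but in general they are not. Nakaoka's topology declares the sets $\mathrm{Van}(f)$ closed. The *localization topology* declares the sets $\mathrm{Reg}(f)$ open.

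**Theorem C** (Theorem 4.5). *For every Tambara tt-category there is a unique map $\rho\colon \mathrm{Spc}(\mathcal K)\to\mathrm{Spec}(R_{\mathcal K})$ such that, for all $f$,*
$$\rho^{-1}\mathrm{Van}(f)=\mathrm{Reg}(\mathrm{cone}\,f),\qquad \rho^{-1}\mathrm{Reg}(f)=\mathrm{Van}(\mathrm{cone}\,f).$$
*It is continuous for the localization topology. Its composite $\bar\rho$ with the projection to the Kolmogorov quotient $\mathrm{Spec}^{\mathrm{loc}}(R_{\mathcal K})$ of that topology is natural in $\mathcal K$.*

The Kolmogorov quotient identifies no points for Burnside or representation rings (Proposition 4.3). The localization topology also supplies the missing local rings.

**Theorem D** (Theorems 5.2 and 5.5). *In the complete case, $\mathrm{Spec}^{\mathrm{loc}}(T)$ carries a sheaf of Tambara functors with local stalks and with global sections $T$. For every locally Tambara-ringed space $Y$,*
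$$\mathrm{Hom}(Y,\mathrm{Spec}^{\mathrm{loc}}(T))\cong\mathrm{Hom}(T,\Gamma(Y)).$$
*Moreover $\mathrm{Spc}(\mathcal K)$ is a locally Tambara-ringed space, and $\bar\rho$ underlies the morphism adjoint to $R_{\mathcal K}\to\Gamma(\mathrm{Spc}(\mathcal K))$.*

Thus Tambara functors can be glued to form schemes, including projective spaces (Proposition 5.3). Finally, we compute examples.

**Theorem E** (Theorems 6.1, 7.1 and 7.2). *For finite $G$-spectra and any compatible pair, $\rho$ is a surjection onto the spectrum of the Burnside Tambara functor. In the complete case, the primes are indexed by a conjugacy class of subgroups $H$ and a prime of $\mathsf{Sp}^\omega$, where $H$ is required to be $p$-perfect at the prime of infinite height over $p$. In the complete case, $\bar\rho$ is an isomorphism of locally Tambara-ringed spaces for $KU_G$, for Borel Lubin–Tate theory, and for equivariant perfect complexes over any commutative $G$-ring.*

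### 1.3. Outline of the document

Part 1 contains the theory. Section 2 gives the definitions, Section 3 proves Theorem A, Section 4 proves Theorems B and C, and Section 5 proves Theorem D. Part 2 contains the examples: finite $G$-spectra in Section 6, and the affine examples in Section 7.

# Part 1. Equivariant tensor-triangular geometry

## 2. Preliminaries

### 2.1. Bi-incomplete Tambara functors

Let $\mathbf P$ be the category of bispans of finite $G$-sets for the pair $(\mathcal O_m,\mathcal O_a)$; see [BH] and [BQS, §2.1]. A *Tambara functor* is a product-preserving functor $T\colon\mathbf P\to\mathsf{Set}$ whose values are rings. We write $T(H)=T(G/H)$ and ${}^gH=gHg^{-1}$. We write $K\to H$ when $(K,H)\in\mathcal O_m$. A *proper transfer* in $T(H)$ is an element $\mathrm{tr}_K^H(a)$ with $(K,H)\in\mathcal O_a$ and $K\ne H$.

We use transitivity, Frobenius reciprocity and the two double coset formulas, all of which are identities in $\mathbf P$. We also use the following consequences of the distributive law, for $K\to H$.

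> **(N)** We have $\mathrm{nm}_K^H(0)=0$. The element $\mathrm{nm}_K^H(a+b)$ is the sum of $\mathrm{nm}_K^H(a)$, $\mathrm{nm}_K^H(b)$ and some proper transfers. The norm of a proper transfer is a sum of proper transfers.

The last assertion holds because $\mathrm{Map}_K(H,K/J)$ has no $H$-fixed point when $J<K$.

**Definition 2.1.** Let $M(L,H)$ be the finite set of operations
$$\mu=\mathrm{nm}_K^H\circ\mathrm{res}^{{}^gL}_K\circ c_g,\qquad g\in G,\quad K\le{}^gL,\quad K\to H,$$
from level $L$ to level $H$. The elements $\mu(a)$ are the *(multiplicative) translates* of $a$.

Each $\mu$ is multiplicative, and the double coset formula gives the following.

> **(C)** A translate of a translate of $a$ is a nonempty product of translates of $a$.

### 2.2. Tambara tt-categories

Let $\mathrm{hCat}$ be the category of small categories and isomorphism classes of functors. A *special Frobenius structure* on a functor $F$ between symmetric monoidal categories consists of a symmetric lax monoidal structure $(m,\eta)$ and an oplax monoidal structure $(\delta,\epsilon)$. These are required to satisfy the Frobenius identities of [DP] and the relation $m\delta=\mathrm{id}$.

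**Definition 2.2.** A *Tambara tt-category* is a product-preserving functor $\mathcal K\colon\mathbf P\to\mathrm{hCat}$, with a tt-structure on each $\mathcal K(H)$, such that the following hold.

- **(K1)** The semiring operations on $\mathcal K(H)$ are $0,\oplus,\mathbb 1,\otimes$. Restrictions and conjugations are tt-functors. Norms are symmetric monoidal. Transfers are exact and admit special Frobenius structures.
- **(K2)** For $K\to H$, the norm $\mathcal K(K)\to\mathcal K(H)$ becomes exact after passing to the Verdier quotient of $\mathcal K(H)$ by the thick tensor ideal generated by the proper transfers.

A *morphism* is a natural transformation whose components are tt-functors.

**Example 2.3.** Let $\mathcal K(H)$ be the category of compact $E$-modules in $H$-spectra, for a $G$-commutative ring spectrum $E$. Alternatively, let $\mathcal K(H)=\mathrm{Perf}([\mathrm{Spec}(B)/H])$, for a commutative $G$-ring $B$. In both cases [EH] gives a functor from bispans to stable $\infty$-categories in which the norms are polynomial functors. We restrict it to $\mathbf P$ and take homotopy categories.

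The composite in (K2) is polynomial, and it preserves finite sums by (N). It is therefore exact. These examples are also symmetric Green 2-functors. By [Del], $\mathcal K(K)$ is then the tensor category of modules over the special commutative Frobenius algebra $A=\mathrm{tr}_K^H\mathbb 1$ in $\mathcal K(H)$, and the transfer is the forgetful functor. Its special Frobenius structure consists of the projection $a\otimes b\to a\otimes_Ab$, the section defined by the comultiplication, and the unit and counit of $A$.

So these are Tambara tt-categories for every compatible pair. When $E$ is the sphere we write $\underline{\mathsf{Sp}}_G$.

**Proposition 2.4.** *The rings $R_{\mathcal K}(H)=\mathrm{End}_{\mathcal K(H)}(\mathbb 1)$ form a Tambara functor, naturally in $\mathcal K$. Restrictions, conjugations and norms are induced by the corresponding monoidal functors. The transfer of $f$ is the trace of the induced endomorphism of $\mathrm{tr}_K^H\mathbb 1$.*

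*Proof.* Call a functor $F$ between symmetric monoidal categories *tracial* if it preserves dualizable objects and there is a function $F_*$ with
$$\mathrm{trace}(Fu)=F_*(\mathrm{trace}\,u)$$
for every endomorphism $u$ of a dualizable object. Taking $u\in\mathrm{End}(\mathbb 1)$ shows that $F_*$ is unique. It depends only on the isomorphism class of $F$. Tracial functors are closed under composition and products, and $F\mapsto F_*$ respects both.

Symmetric monoidal functors are tracial. So are $\oplus$ and $\otimes$, which induce addition and multiplication, and the constants $0$ and $\mathbb 1$. If $F$ is special Frobenius, it sends a dual pair to a dual pair with coevaluation $\delta\, F(\mathrm{coev})\,\eta$ and evaluation $\epsilon\, F(\mathrm{ev})\,m$ [DP]. Since $m$ is natural and symmetric and $m\delta=\mathrm{id}$, we obtain
$$\mathrm{trace}(Fu)=\epsilon\circ F(\mathrm{trace}\,u)\circ\eta.$$
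So $F$ is tracial.

Every morphism $\omega$ of $\mathbf P$ is built from the operations in (K1) by composition and products. Hence $\omega\mapsto\mathcal K(\omega)_*$ is a product-preserving functor. Naturality follows because tt-functors are tracial. ∎

For $\underline{\mathsf{Sp}}_G$ this recovers the Burnside Tambara functor $\underline A_G$.

### 2.3. Ideals

We treat rings and categories simultaneously. From now on, $S$ denotes either a Tambara functor or a Tambara tt-category. In the second case an *element* of $S(H)$ is an isomorphism class of objects, and an *ideal* of $S(H)$ is a thick tensor ideal. In both cases, an ideal of $S(H)$ disjoint from a multiplicative set is contained in a prime disjoint from that set [Bal05, Lemma 2.2].

**Definition 2.5** ([Nak12a, BQS]). An *ideal* $I$ of $S$ is a family of ideals $I(H)\subseteq S(H)$ closed under all structure maps. It is *radical* if it is levelwise radical. An ideal $P\neq S$ is *prime* if any $a,b\notin P$ have translates in a common level with $\mu(a)\mu'(b)\notin P$.

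Put $\mathrm{Van}(a)=\{P\text{ prime}\mid a\in P\}$. For a Tambara functor $T$, the *Nakaoka topology* on the set $\mathrm{Spec}(T)$ of primes has closed sets generated by the $\mathrm{Van}(f)$. For a Tambara tt-category $\mathcal K$, the space $\mathrm{Spc}(\mathcal K)$ of primes has open sets generated by the $\mathrm{Van}(a)$. Thus the closure of a point $\mathsf P\in\mathrm{Spc}(\mathcal K)$ consists of the primes contained in $\mathsf P$.

## 3. Prime ideals and geometric points

### 3.1. Geometric points

**Definition 3.1.** A *geometric point* of $S$ is a pair $x=(H,\mathfrak p)$, where $\mathfrak p$ is a prime of $S(H)$ containing all proper transfers. We write $H_x=H$, and set
$$gx=({}^gH,c_g\mathfrak p),\qquad x|_K=\big(K,(\mathrm{nm}_K^H)^{-1}\mathfrak p\big)\ \text{ for }K\to H,\qquad x^L=(\mathrm{res}^L_H)^{-1}\mathfrak p\ \text{ for }H\le L.$$
The notation $x^L$ always includes the assumption $H_x\le L$.

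By (N) and (K2), the norm becomes a ring homomorphism, respectively a tt-functor, modulo $\mathfrak p$. It also kills proper transfers modulo $\mathfrak p$. So $x|_K$ is again a geometric point.

The *shadow* of $x$ is the finite set
$$\mathrm{Sh}(x)=\{g(x|_K)\mid g\in G,\ K\to H\}.$$
If $y\in\mathrm{Sh}(x)$, then $\mathrm{Sh}(y)\subseteq\mathrm{Sh}(x)$. The primes $y^L$ with $y\in\mathrm{Sh}(x)$ are exactly the primes $\mu^{-1}\mathfrak p$ with $\mu\in M(L,H)$. Define
$$P_x(L)=\bigcap_{y\in\mathrm{Sh}(x),\ H_y\le L}y^L=\{a\in S(L)\mid\mu(a)\in\mathfrak p\text{ for all }\mu\in M(L,H)\}.$$
Note that $P_x\subseteq P_y$ for $y\in\mathrm{Sh}(x)$. If $F\colon S'\to S$ is a morphism, then $F^*x=(H,F^{-1}\mathfrak p)$ is a geometric point, and $F^{-1}P_x=P_{F^*x}$.

**Lemma 3.2.** *Let $x=(H,\mathfrak p)$ be a geometric point.*

1. *$P_x$ is a prime ideal.*
2. *An ideal $I$ lies in $P_x$ if and only if $I(H)\subseteq\mathfrak p$.*
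3. *$P_{x'}\subseteq P_x$ if and only if $y^H\subseteq\mathfrak p$ for some $y\in\mathrm{Sh}(x')$.*

*Proof.* Closure under restriction and conjugation is clear. Let $a\in P_x(J)$ with $J\le L$, and let $y=(K,\mathfrak n)\in\mathrm{Sh}(x)$ with $K\le L$.

When the transfer exists, each term in the double coset formula for $\mathrm{res}^L_K\mathrm{tr}^L_J(a)$ is a proper transfer or a restriction of a conjugate of $a$. Both kinds lie in $\mathfrak n$. When the norm exists, $\mathrm{res}^L_K\mathrm{nm}^L_J(a)$ has the factor $\mathrm{nm}^K_{K\cap J}\mathrm{res}^J_{K\cap J}(a)$. This lies in $\mathfrak n$ because $y|_{K\cap J}\in\mathrm{Sh}(x)$. Hence $P_x$ is an ideal.

It is proper, since $P_x(H)\subseteq\mathfrak p$. Two elements outside $P_x$ have translates outside $\mathfrak p$, and the product of these is outside $P_x(H)$. This proves (1).

Part (2) holds because ideals are closed under translates. Part (3) follows from (2), since a prime containing a finite intersection of ideals contains one of them. ∎

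**Lemma 3.3.** *Let $I(K)\subseteq S(K)$, for $K\le L$, be a family of ideals closed under transfers. Let $W\subseteq S(L)$ be a multiplicative set disjoint from $I(L)$. Then there is a geometric point $x=(H,\mathfrak p)$ with $H\le L$, $I(H)\subseteq\mathfrak p$ and $W\cap x^L=\emptyset$.*

*Proof.* Choose $H\le L$ minimal such that $\mathrm{res}^L_HW$ is disjoint from $I(H)$. Choose a prime $\mathfrak p\supseteq I(H)$ disjoint from $\mathrm{res}^L_HW$. Given a proper transfer $\mathrm{tr}_K^H(b)$, there is $w\in W$ with $\mathrm{res}^L_Kw\in I(K)$. Then
$$\mathrm{res}^L_H(w)\cdot\mathrm{tr}_K^H(b)=\mathrm{tr}_K^H(\mathrm{res}^L_K(w)\, b)\in\mathfrak p,$$
so $\mathrm{tr}_K^H(b)\in\mathfrak p$. ∎

**Proposition 3.4.**

1. *Every prime of $S(L)$ has the form $x^L$.*
2. *Every radical ideal of $S$ is the intersection of the $P_x$ containing it.*
3. *Every prime ideal of $S$ has the form $P_x$.*

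*Proof.* (1) Given a prime $\mathfrak q$, let $I(K)$ be the ideal generated by $\mathrm{res}^L_K\mathfrak q$. This family is closed under transfers. Indeed,
$$\{a\in S(J)\mid\mathrm{tr}_J^K(ab)\in I(K)\text{ for all }b\}$$
is an ideal, and it contains $\mathrm{res}^L_J\mathfrak q$ by Frobenius reciprocity. Apply Lemma 3.3 with $W=S(L)\setminus\mathfrak q$.

(2) If $a\notin I(L)$, apply Lemma 3.3 to the powers of $a$. This gives $x$ with $I\subseteq P_x$ and $a\notin P_x$.

(3) Let $P$ be prime. We claim that any $a_1,\dots,a_n\notin P$ have translates in a common level with
$$\mu_1(a_1)\cdots\mu_n(a_n)\notin P.$$
By induction, let $b$ be such a product for $a_1,\dots,a_{n-1}$. Primality gives $\mu(b)\mu_n(a_n)\notin P$. Expand $\mu(b)$ by (C), and keep one factor for each $a_i$. The resulting subproduct is still outside $P$.

Taking all $a_i$ equal to $a$ and $n$ large forces some operation $\mu$ to occur $k$ times, for any prescribed $k$. Then $\mu(a^k)\notin P$, so $a^k\notin P$. Hence $P$ is radical. By the claim and (2), every finite set of elements outside $P$ is disjoint from some $P_x\supseteq P$.

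Now give power sets the product topology. The geometric points at level $H$ form a closed subset of $2^{S(H)}$, so the set of all geometric points is compact. The map $x\mapsto P_x\in2^{\coprod_L S(L)}$ is continuous, because each $M(L,H)$ is finite. Its image is therefore closed. We have just shown that $P$ lies in the closure of that image. ∎

### 3.2. Reduced points

Non-conjugate geometric points can define the same prime. We now determine when this happens.

**Definition 3.5.** A geometric point $x=(H,\mathfrak p)$ is *reduced* if there is no proper normal subgroup $K$ of $H$ with $K\to H$ and $(x|_K)^H\subseteq\mathfrak p$.

**Lemma 3.6.** *Let $x=(H,\mathfrak p)$ be a geometric point. Let $z=(K,\mathfrak n)$ have $|K|$ least among the geometric points with $P_z=P_x$. After replacing $z$ by a conjugate, the following hold.*

1. *$K$ is normal in $H$, $K\to H$, and $z=x|_K$.*
2. *$z^H\subseteq\mathfrak p$, and no other $y\in\mathrm{Sh}(z)$ has $y^H\subseteq\mathfrak p$.*
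3. *If $S$ is a Tambara functor, then $z^H=\mathfrak p$.*

*Proof.* We use Lemma 3.2 throughout.

*Step 1.* Suppose $y\in\mathrm{Sh}(z)$ has $y^K\subseteq\mathfrak n$. Then $P_z\subseteq P_y\subseteq P_z$, so $H_y=K$ by minimality. Thus $y=gz$ with $g$ normalizing $K$ and $c_g\mathfrak n\subseteq\mathfrak n$. Since $g$ has finite order, $y=z$.

*Step 2.* As $P_x\subseteq P_z$, some $w\in\mathrm{Sh}(x)$ has $w^K\subseteq\mathfrak n$. Then $P_w=P_z$, so $w=(K,\mathfrak n')$ with $\mathfrak n'\subseteq\mathfrak n$. As $P_z\subseteq P_w$, some $y\in\mathrm{Sh}(z)$ has $y^K\subseteq\mathfrak n'$. Step 1 gives $y=z$, and hence $w=z$. After conjugating we may assume $z=x|_K$.

*Step 3.* By Step 1, a suitable product gives an element $a\in S(K)\setminus\mathfrak n$ which lies in $w^K$ for every $w\in\mathrm{Sh}(z)\setminus\{z\}$ with $H_w\le K$. Since $P_z\subseteq P_x$, there is $y=(J,\mathfrak m)\in\mathrm{Sh}(z)$ with $y^H\subseteq\mathfrak p$. Take any such $y$.

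We have $\mathrm{nm}_K^H(a)\notin\mathfrak p$, and so $\mathrm{res}^H_J\mathrm{nm}_K^H(a)\notin\mathfrak m$. By the double coset formula,
$$\mathrm{nm}^J_{J\cap{}^hK}\,\mathrm{res}^{{}^hK}_{J\cap{}^hK}\,c_h(a)\notin\mathfrak m\qquad\text{for every }h\in H.$$
This says that $a\notin w^K$ for $w=h^{-1}(y|_{J\cap{}^hK})\in\mathrm{Sh}(z)$. So $w=z$. Since $|J|\le|K|$, it follows that $J={}^hK$ and $y=hz$ for every $h\in H$. Hence $y=z$ and $K$ is normal. This proves (1) and (2).

*Step 4.* Let $S$ be a Tambara functor and let $f\in\mathfrak p$. Since $K$ is normal,
$$\mathrm{nm}_K^H\mathrm{res}^H_K(f)-f^{[H:K]}\in\ker(\mathrm{res}^H_K)\subseteq z^H\subseteq\mathfrak p.$$
So $\mathrm{nm}_K^H\mathrm{res}^H_K(f)\in\mathfrak p$, which means that $f\in z^H$. ∎

**Theorem 3.7.** *The assignment $x\mapsto P_x$ is a bijection from the conjugacy classes of reduced geometric points of $S$ to the prime ideals of $S$.*

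*Proof.* By Proposition 3.4, every prime is $P_x$ for some $x=(H,\mathfrak p)$. Choose $|H|$ least. If $(x|_K)^H\subseteq\mathfrak p$, then $P_{x|_K}=P_x$, so $K=H$. Thus $x$ is reduced.

Conversely, if $x$ is reduced, then Lemma 3.6 forces $K=H$ and $z=x$. So all reduced points defining a given prime are conjugate to one fixed $z$. ∎

### 3.3. Classification of ideals

Let $\mathrm{supp}(a)\subseteq\mathrm{Spc}(\mathcal K)$ be the complement of $\mathrm{Van}(a)$. Recall that a *Thomason subset* is a union of complements of quasi-compact open sets.

**Theorem 3.8.** *The space $\mathrm{Spc}(\mathcal K)$ is spectral. The map $\mathsf I\mapsto\bigcup_{a\in\mathsf I}\mathrm{supp}(a)$ is a bijection from radical ideals to Thomason subsets, with inverse $Y\mapsto\bigcap_{\mathsf P\notin Y}\mathsf P$.*

*Proof.* The proof of Proposition 3.4 shows that the set of primes is compact in the product topology. The sets $\mathrm{Van}(a)$ are clopen in that topology and separate points. By Hochster's criterion [Hoc, Proposition 7], they generate a spectral topology in which they are quasi-compact.

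The whole space is the support of $\mathbb 1\in\mathcal K(G)$. By primality, $\mathrm{supp}(a)\cap\mathrm{supp}(b)$ is the finite union of the sets $\mathrm{supp}(\mu a\otimes\mu'b)$. Hence the Thomason subsets are exactly the unions of supports. Such a union $Y$ is recovered from the ideal
$$\bigcap_{\mathsf P\notin Y}\mathsf P=\{a\mid\mathrm{supp}(a)\subseteq Y\}.$$
A radical ideal is recovered from its support by Proposition 3.4(2). ∎

When the levels are rigid, as in Example 2.3, every ideal is radical. If all transfers are present, the classification can be read off at the top level.

**Corollary 3.9.** *Let $\mathcal O_a$ be complete. Then $x\mapsto x^G$ identifies the conjugacy classes of geometric points with the ordinary Balmer spectrum $\mathrm{Spc}(\mathcal K(G))$. The radical ideals of $\mathcal K$ correspond to the Thomason subsets $Y\subseteq\mathrm{Spc}(\mathcal K(G))$ such that $(x|_K)^G\in Y$ implies $x^G\in Y$.*

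*Proof.* Each $a\in\mathcal K(H)$ is a summand of $\mathrm{res}^G_H\mathrm{tr}_H^G(a)$. So an ideal $\mathsf I$ is determined by $\mathsf I(G)$, and $\mathsf I\subseteq P_x$ if and only if $\mathsf I(G)\subseteq x^G$. If we forget the norms, every point is reduced and $P_x(G)=x^G$. The first claim now follows from Proposition 3.4(1) and Theorem 3.7.

The support of $\mathsf I(G)$ satisfies the stated condition because $P_x\subseteq P_{x|_K}$. Conversely, if $Y$ satisfies it, then the ideal $\bigcap_{x^G\notin Y}P_x$ has top level $\bigcap_{\mathsf Q\notin Y}\mathsf Q$. This has support $Y$ by Balmer's classification [Bal05]. ∎

## 4. The comparison map

### 4.1. Regular elements

**Definition 4.1.** An element $a\in S(L)$ is *regular modulo* a prime $P$ if, for all $H$, all $\mu\in M(L,H)$ and all $b\in S(H)$,
$$\mu(a)\,b\in P(H)\implies b\in P(H).$$
Let $\mathrm{Reg}(a)$ be the set of such primes. For a Tambara functor $T$, the sets $\mathrm{Reg}(f)$ generate the open sets of the *localization topology* on $\mathrm{Spec}(T)$. Its Kolmogorov quotient $\mathrm{Spec}^{\mathrm{loc}}(T)$ identifies primes which have the same regular elements.

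**Lemma 4.2.** *Let $x=(H,\mathfrak p)$ be a geometric point. Assume that $x$ is reduced or that $S$ is a Tambara functor. Then $a\in S(L)$ is regular modulo $P_x$ if and only if $\mu(a)\notin\mathfrak p$ for all $\mu\in M(L,H)$.*

*Proof.* Suppose that no translate of $a$ lies in $\mathfrak p$, and that $\mu'(a)b\in P_x(J)$. For $\mu\in M(J,H)$ we have $\mu(\mu'a)\,\mu(b)\in\mathfrak p$. By (C) the first factor is outside $\mathfrak p$. So $b\in P_x(J)$, and $a$ is regular.

For the converse, take $z$ as in Lemma 3.6. Under either hypothesis $z^H=\mathfrak p$. So $P_x(H)=P_z(H)$ is the intersection of $\mathfrak p$ with finitely many primes not contained in $\mathfrak p$. Choose $b\notin\mathfrak p$ lying in all of the latter. If $\mu(a)\in\mathfrak p$, then $\mu(a)b\in P_x(H)$ although $b\notin P_x(H)$. ∎

We note two consequences for Tambara functors. The regular elements modulo a prime are closed under products and translates. Also, for a morphism $\phi\colon T\to T'$ and a prime $P'$ of $T'$,
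$$f\text{ is regular modulo }\phi^{-1}P'\iff\phi(f)\text{ is regular modulo }P'.\tag{F}$$
In particular $\mathrm{Spec}^{\mathrm{loc}}$ is a functor.

**Proposition 4.3.** *The map $\mathrm{Spec}(T)\to\mathrm{Spec}^{\mathrm{loc}}(T)$ is bijective in each of the following cases.*

1. *Every $T(H)$ is integral over $\mathbb Z$.*
2. *$\mathcal O_a$ is complete and $|G|$ is invertible in $T(G)$.*

*Proof.* Suppose that $x=(H,\mathfrak p)$ and $x'=(H',\mathfrak p')$ define primes with the same regular elements. By Lemma 4.2, $\mathfrak p$ lies in the union of the primes $y^H$ with $y\in\mathrm{Sh}(x')$. By prime avoidance, $\mathfrak p\subseteq y^H$ for one such $y=(K,\mathfrak n)$. The same holds with $x$ and $x'$ exchanged.

(1) Translates now give ring maps in both directions between $T(H)/\mathfrak p$ and $T(H')/\mathfrak p'$. So $\mathfrak p$, $\mathfrak p'$ and $y^H$ lie over the same prime of $\mathbb Z$. Incomparability gives $\mathfrak p=y^H$, whence $P_{x'}\subseteq P_x$. Equality follows by symmetry.

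(2) We have $\mathrm{res}^H_K\mathrm{tr}^H_K(1)\equiv[N_HK:K]\not\equiv0$ modulo $\mathfrak n$. So $\mathrm{tr}^H_K(1)\notin\mathfrak p$, and $K=H$. By symmetry $|H|=|H'|$, so $y$ is conjugate to $x'$. Now $\mathfrak p\subseteq\mathfrak n$ gives $P_x\subseteq P_y=P_{x'}$, and we conclude by symmetry. ∎

**Example 4.4.** Some hypothesis is needed. Let $G=C_2$, $T(e)=\mathbb F_2$ and $T(G)=\mathbb F_2[t]$. Let $\mathrm{res}(t)=0$, let the transfer be zero, and let the norm be the inclusion. The geometric points $(e,0)$ and $(G,0)$ define distinct primes. For both, the regular elements are those with nonzero restriction to $e$.

### 4.2. Construction of the map

**Theorem 4.5.** *For every prime $\mathsf P$ of a Tambara tt-category $\mathcal K$, the family*
$$\rho(\mathsf P)(L)=\{f\in R_{\mathcal K}(L)\mid\mathrm{cone}(f)\text{ is regular modulo }\mathsf P\}$$
*is a prime ideal of $R_{\mathcal K}$. An element $f$ is regular modulo $\rho(\mathsf P)$ if and only if $\mathrm{cone}(f)\in\mathsf P$. The map $\rho$ is continuous for the localization topology, and $\bar\rho\colon\mathrm{Spc}(\mathcal K)\to\mathrm{Spec}^{\mathrm{loc}}(R_{\mathcal K})$ is natural in $\mathcal K$.*

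*Proof.* Let $x=(H,\mathsf Q)$ be any geometric point of $\mathcal K$. Let $\rho_H(\mathsf Q)=\{f\mid\mathrm{cone}(f)\notin\mathsf Q\}$ be its image under Balmer's map, which is a prime of $R_{\mathcal K}(H)$ [Bal10].

A proper transfer in $R_{\mathcal K}(H)$ is the trace of an endomorphism of an object of $\mathsf Q$. It therefore vanishes in the nonzero category $\mathcal K(H)/\mathsf Q$, and so lies in $\rho_H(\mathsf Q)$. Thus $\rho x=(H,\rho_H(\mathsf Q))$ is a geometric point of $R_{\mathcal K}$.

By (K2), every $\mu\in M(L,H)$ gives a tt-functor $\mathcal K(L)\to\mathcal K(H)/\mathsf Q$. So $\mu(\mathrm{cone}\,f)$ and $\mathrm{cone}(\mu f)$ are isomorphic in this quotient, and
$$\mu(f)\in\rho_H(\mathsf Q)\iff\mu(\mathrm{cone}\,f)\notin\mathsf Q.$$

Suppose $x$ is reduced. The left side holds for all $\mu$ exactly when $f\in P_{\rho x}$. By Lemma 4.2 for $\mathcal K$, the right side holds for all $\mu$ exactly when $\mathrm{cone}(f)$ is regular modulo $P_x$. Hence
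$$\rho(P_x)=P_{\rho x}\qquad\text{for reduced }x.$$
By Theorem 3.7, $\rho(\mathsf P)$ is therefore always prime.

Now let $x$ be arbitrary. By Lemma 4.2 for $R_{\mathcal K}$, the left side fails for all $\mu$ exactly when $f$ is regular modulo $P_{\rho x}$. The right side fails for all $\mu$ exactly when $\mathrm{cone}(f)\in P_x$. Taking $x$ reduced proves the second assertion. It follows that $\bar\rho(P_x)$ is the class of $P_{\rho x}$ for every $x$.

The map is continuous because $\rho^{-1}\mathrm{Reg}(f)=\mathrm{Van}(\mathrm{cone}\,f)$ is open. Finally, let $F\colon\mathcal K\to\mathcal L$ be a morphism and $\mathsf P$ a prime of $\mathcal L$. By the second assertion and (F), the primes $\rho(F^{-1}\mathsf P)$ and $F^{-1}\rho(\mathsf P)$ have the same regular elements, namely those $f$ with $F(\mathrm{cone}\,f)\in\mathsf P$. ∎

### 4.3. The obstruction for the Nakaoka topology

Assume that the pair is complete. Given $\mathcal K$, put $\mathcal K'(X)=\mathcal K(G\times X)$ for finite $G$-sets $X$. The levels of $\mathcal K'$ are finite powers of $\mathcal K(e)$, its transfers are direct sums, and its norms are tensor products. The transfers from level $e$ are essentially surjective, so the quotients in (K2) vanish for $H\neq e$. Thus $\mathcal K'$ is a Tambara tt-category. Restriction along the projections $G\times X\to X$ is a morphism $F\colon\mathcal K\to\mathcal K'$.

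**Theorem 4.6.** *Let $\sigma\colon\mathrm{Spc}(\mathcal K)\to\mathrm{Spec}(R_{\mathcal K})$ be continuous for the Nakaoka topology. Suppose that $\sigma\circ F^{-1}=F^{-1}\circ\sigma'$ for some function $\sigma'\colon\mathrm{Spc}(\mathcal K')\to\mathrm{Spec}(R_{\mathcal K'})$. Then, for all $\mathsf P$ and $L$,*
$$\sigma(\mathsf P)(L)=(\mathrm{res}^L_e)^{-1}\big(\sigma(\mathsf P)(e)\big).$$

*Proof.* It suffices to show that $\sigma(\mathsf P)$ is defined by a geometric point at level $e$. Write $\mathsf P=P_x$ and put $y=x|_e$.

At level $e$ the functor $F$ has a retraction, namely restriction along the diagonal of $G$. So $y=F^*y'$ for a geometric point $y'$ of $\mathcal K'$. In every level of $R_{\mathcal K'}$ the element $1$ is a transfer from $e$, so all geometric points of $R_{\mathcal K'}$ lie at level $e$. Hence $\sigma(P_y)=F^{-1}\sigma'(P_{y'})=P_w$ for a point $w$ at level $e$.

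Write $\sigma(\mathsf P)=P_v$ with $v=(H,\mathfrak p)$. Since $\mathsf P\subseteq P_y$, the prime $\mathsf P$ lies in the closure of $P_y$. Continuity gives $P_w\subseteq P_v$, and so $\ker(\mathrm{res}^H_e)\subseteq\mathfrak p$. Therefore $\mathrm{nm}^H_e\mathrm{res}^H_e(f)\equiv f^{|H|}$ modulo $\mathfrak p$ for every $f$. This gives $(v|_e)^H=\mathfrak p$, and hence $P_v=P_{v|_e}$. ∎

For $\underline{\mathsf{Sp}}_G$, such a map factors through a single copy of $\mathrm{Spec}(\mathbb Z)$. The proof uses naturality for only one morphism, which exists in the $\infty$-categorical setting too. So adding coherence to Definition 2.2 does not remove the obstruction.

## 5. Structure sheaves

In this section the pair is complete.

To see why a structure sheaf needs the localization topology, let $T=\underline A_{C_2}\otimes\mathbb Q$. Inverting the class of the free orbit gives the constant Tambara functor $\underline{\mathbb Q}$. Its unique prime pulls back to the larger of the two primes of $T$. This point is open in the localization topology but not in the Nakaoka topology.

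### 5.1. Tambara schemes

We use Nakaoka's theorem on fractions [Nak12b, §4]. If $W(H)\subseteq T(H)$ are multiplicative sets closed under translates, then the rings $W(H)^{-1}T(H)$ form a Tambara functor. It is initial among the Tambara functors under $T$ in which $W$ becomes invertible.

Let $T[f^{-1}]$ be the result of inverting the products of translates of $f$. Let $T_P$ be the result of inverting the elements regular modulo a prime $P$.

For $f\in T(L)$ put
$$f^\sharp=\prod_{K\le L}\mathrm{nm}_K^G\mathrm{res}^L_K(f)\in T(G).$$
A translate $\mu(f)\in T(H)$ divides $\mathrm{res}^G_H\mathrm{nm}_H^G\mu(f)$, and $\mathrm{nm}_H^G\mu(f)$ is one of the factors of $f^\sharp$. So $\mu(f)$ divides $\mathrm{res}^G_Hf^\sharp$. Conversely, by (C), every translate of $f^\sharp$ is a product of translates of $f$. With Lemma 4.2, this gives
$$T[f^{-1}](H)=T(H)[1/f^\sharp],\qquad P_x\in\mathrm{Reg}(f)\iff f^\sharp\notin x^G.\tag{L}$$
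It also gives $\mathrm{Reg}(f_1)\cap\mathrm{Reg}(f_2)=\mathrm{Reg}(f_1^\sharp f_2^\sharp)$, so these sets form a basis.

By (L) and Proposition 3.4, there is a well-defined continuous surjection from the Zariski spectrum,
$$\pi\colon\mathrm{Spec}(T(G))\to\mathrm{Spec}^{\mathrm{loc}}(T),\qquad x^G\mapsto[P_x],\qquad\text{with }\pi^{-1}\mathrm{Reg}(f)=D(f^\sharp).$$

**Definition 5.1.** A Tambara functor $T$ is *local* if the elements $f^\sharp$, for non-units $f$ in all levels, generate a proper ideal of $T(G)$. A *locally Tambara-ringed space* is a space with a sheaf of Tambara functors whose stalks are local. Morphisms are required to reflect units on stalks.

By (L) and Proposition 3.4, $T$ is local if and only if it has a prime whose regular elements are exactly the units.

**Theorem 5.2.** *There is a sheaf $\mathscr A_T$ on $\mathrm{Spec}^{\mathrm{loc}}(T)$ with $\mathscr A_T(\mathrm{Reg}(f))=T[f^{-1}]$. Its stalk at $[P]$ is $T_P$, which is local. For every locally Tambara-ringed space $Y$, taking global sections gives a bijection*
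$$\mathrm{Hom}(Y,\mathrm{Spec}^{\mathrm{loc}}(T))\cong\mathrm{Hom}(T,\Gamma(Y)).$$
*In particular $\mathrm{Spec}^{\mathrm{loc}}$ is fully faithful.*

*Proof.* If $\mathrm{Reg}(f_1)\subseteq\mathrm{Reg}(f_2)$, then $D(f_1^\sharp)\subseteq D(f_2^\sharp)$, so $f_2$ is a unit in $T[f_1^{-1}]$. The formula therefore defines a presheaf of Tambara functors on the basis. By (L), its level $H$ is the pushforward along $\pi$ of the quasi-coherent sheaf of the $T(G)$-algebra $T(H)$. So it is a sheaf, and its stalks are the $T_P$.

Let $P=P_x$. The prime $x^G$ contains no regular element, so it extends to a prime $\mathfrak q$ of $T_P(G)$. If $w$ is regular and $f$ is not, then $(f/w)^\sharp=f^\sharp/w^\sharp\in\mathfrak q$. Hence $f/w$ is a unit exactly when $f$ is regular, and $T_P$ is local.

Let $\phi\colon T\to\Gamma(Y)$ be a morphism and let $y\in Y$. Choose a prime of the stalk at $y$ whose regular elements are the units. Let $u(y)$ be the class of its preimage in $T$. By (F),
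$$u(y)\in\mathrm{Reg}(f)\iff\phi(f)\text{ is a unit at }y.$$
This is an open condition on $y$, so $u$ is continuous. Moreover $\phi(f)$ is invertible on $u^{-1}\mathrm{Reg}(f)$. So $\phi$ extends uniquely to compatible maps $T[f^{-1}]\to\Gamma(u^{-1}\mathrm{Reg}(f))$, and these reflect units on stalks.

Conversely, any morphism inducing $\phi$ satisfies the displayed equivalence, because it reflects units. The equivalence determines the map of spaces, and the universal property of $T[f^{-1}]$ determines the map of sheaves. ∎

A *Tambara scheme* is a locally Tambara-ringed space which is locally of the form $\mathrm{Spec}^{\mathrm{loc}}(T)$. The next result gives Tambara analogues of projective spaces, Grassmannians and all other quasi-projective schemes.

**Proposition 5.3.** *Let $L\le G$, and let $Z$ be a scheme in which every finite set of points lies in an affine open. Then $T\mapsto Z(T(L))$ is represented by a Tambara scheme.*

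*Proof.* By Theorem 5.2, the open subspace $\mathrm{Reg}(f)$ is $\mathrm{Spec}^{\mathrm{loc}}(T[f^{-1}])$. By (L), a cover by such subspaces induces a Zariski cover of $\mathrm{Spec}(T(L))$. So our functor is a sheaf.

For an affine open $V=\mathrm{Spec}(B)\subseteq Z$, the subfunctor $T\mapsto V(T(L))$ is representable: take the Tambara functor given by a presentation of $B$ placed in level $L$. By the usual gluing argument, it suffices to show that these subfunctors form an open cover.

Given $\xi\colon\mathrm{Spec}(T(L))\to Z$, write $\xi^{-1}V=D(\mathfrak a)$ for an ideal $\mathfrak a$, and put $U_V=\bigcup_{f\in\mathfrak a}\mathrm{Reg}(f)$. By Lemma 4.2 and prime avoidance, $P_x\in U_V$ exactly when $\xi$ sends the finitely many primes $y^L$, $y\in\mathrm{Sh}(x)$, into $V$. So the $U_V$ cover $\mathrm{Spec}^{\mathrm{loc}}(T)$.

For a morphism $T\to T'$, every prime of $T'(L)$ has the form $y^L$ by Proposition 3.4(1). So $\mathrm{Spec}^{\mathrm{loc}}(T')$ maps into $U_V$ exactly when $\mathrm{Spec}(T'(L))$ maps into $V$. Thus the subfunctors are open. ∎

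### 5.2. The structure sheaf of the Balmer–Nakaoka spectrum

**Lemma 5.4.** *If $\mathsf I$ is a radical ideal of $\mathcal K$, then the Verdier quotients $\mathcal K(H)/\mathsf I(H)$ form a Tambara tt-category $\mathcal K/\mathsf I$, and the projection is a morphism.*

*Proof.* We check that the structure functors preserve the class of morphisms with cone in $\mathsf I$. Only the norms need an argument. Let $s$ be such a morphism in $\mathcal K(K)$, and let $K\le H$.

By Proposition 3.4(2), $\mathsf I(H)$ is the intersection of the primes $y^H$, over the geometric points $y=(J,\mathsf Q)$ with $J\le H$ and $\mathsf I\subseteq P_y$. For such $y$, the morphism $\mathrm{res}^H_J\mathrm{nm}_K^H(s)$ is isomorphic to a tensor product of morphisms $\mu(s)$ with $\mu\in M(K,J)$. Each of these is invertible modulo $\mathsf Q$, because $\mu$ is exact modulo $\mathsf Q$ and $\mu(\mathrm{cone}\,s)\in\mathsf Q$. Hence the cone of $\mathrm{nm}_K^H(s)$ lies in $\mathsf I(H)$.

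By the universal property of localization, the structure functors and all natural transformations between their composites descend. This includes the relations of $\mathbf P$ and the monoidal and Frobenius structures. An exact functor which factors through a Verdier quotient remains exact, so (K1) and (K2) are inherited. ∎

For an open set $U\subseteq\mathrm{Spc}(\mathcal K)$ put $\mathsf I_U=\bigcap_{\mathsf P\in U}\mathsf P$. Following [Bal05], let $\mathscr A_{\mathcal K}$ be the sheafification of $U\mapsto R_{\mathcal K/\mathsf I_U}$.

**Theorem 5.5.** *The pair $(\mathrm{Spc}(\mathcal K),\mathscr A_{\mathcal K})$ is a locally Tambara-ringed space, with stalk $R_{\mathcal K/\mathsf P}$ at $\mathsf P$. The morphism adjoint to $R_{\mathcal K}\to\Gamma(\mathscr A_{\mathcal K})$ has underlying map $\bar\rho$.*

*Proof.* An object $a\in\mathsf P$ lies in $\mathsf I_U$ for the neighbourhood $U=\mathrm{Van}(a)$ of $\mathsf P$. So $\mathsf P$ is the directed union of the $\mathsf I_U$ over its neighbourhoods, which identifies the stalk.

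The zero ideal of $\mathcal K/\mathsf P$ is prime. By Theorem 4.5, an element of $R_{\mathcal K/\mathsf P}$ is regular modulo $\rho(0)$ exactly when its cone vanishes, that is, when it is a unit. So the stalk is local.

The adjoint morphism sends $\mathsf P$ into $\mathrm{Reg}(f)$ exactly when $f$ is a unit in $R_{\mathcal K/\mathsf P}$. This means that $\mathrm{cone}(f)\in\mathsf P$, which is the condition characterizing $\bar\rho$. ∎

**Theorem 5.6.** *Let $\rho_G$ be Balmer's comparison map for $\mathcal K(G)$.*

1. *If $\rho_G$ is surjective, then so is $\bar\rho$.*
2. *Suppose in addition that, for every prime $\mathsf P$ and every $a\in\mathsf P(G)$, there is $f\in R_{\mathcal K}(G)$ such that $\mathrm{cone}(f)\in\mathsf P(G)$ and $a$ lies in the thick tensor ideal generated by $\mathrm{cone}(f)$. Then $\bar\rho$ is an isomorphism of locally Tambara-ringed spaces.*
3. *Both hypotheses hold if $\mathcal K(G)$ is rigid and $\rho_G$ is a homeomorphism.*

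*Proof.* (1) We have $\bar\rho(P_x)=[P_{\rho x}]=\pi(\rho_G(x^G))$. Every Balmer prime of $\mathcal K(G)$ has the form $x^G$, and $\pi$ is surjective.

(2) Let $a\in\mathsf P(H)$, and apply the hypothesis to $\mathrm{tr}_H^G(a)$. Since $a$ is a summand of $\mathrm{res}^G_H\mathrm{tr}_H^G(a)$, it lies in the ideal generated by $\mathrm{cone}(\mathrm{res}^G_Hf)$. Hence
$$\mathsf P\in\bar\rho^{-1}\mathrm{Reg}(f)\subseteq\mathrm{Van}(a).$$
So the $T_0$ space $\mathrm{Spc}(\mathcal K)$ has the topology induced by the surjection $\bar\rho$, which is therefore a homeomorphism.

We have also shown that $\mathsf P(H)$ is generated by the cones of the set $W(H)$ of elements regular modulo $\rho(\mathsf P)$. By Balmer's central localization theorem [Bal10, Theorem 3.6], $R_{\mathcal K/\mathsf P}(H)=W(H)^{-1}R_{\mathcal K}(H)$. So $\bar\rho$ is an isomorphism on stalks.

(3) Write $\mathsf P(G)=\mathsf Q_1\cap\dots\cap\mathsf Q_r$ with $\mathsf Q_i$ Balmer primes. The image under $\rho_G$ of the Balmer support of $a$ is a closed set containing no $\rho_G(\mathsf Q_i)$. Prime avoidance gives an element $f$ vanishing on this set and lying in no $\rho_G(\mathsf Q_i)$. Then $\mathrm{cone}(f)$ lies in $\mathsf P(G)$, and its Balmer support contains that of $a$. By rigidity, the ideal it generates contains $a$. ∎

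# Part 2. Examples and further computations

## 6. Finite $G$-spectra

The pair is again arbitrary. The primes of $\mathsf{Sp}^\omega$ are the kernels $\mathsf C_{p,n}$ of the Morava $K$-theories $K(n-1)$ at $p$, for $1\le n\le\infty$. Here $\mathsf C_{p,1}$ is independent of $p$. Put $q(\mathsf C_{p,1})=0$, and $q(\mathsf C_{p,n})=p$ for $n>1$. We use the following results of Balmer and Sanders [BS].

- The primes of $\mathsf{Sp}^\omega_H$ are the ideals $\mathsf Q_H(J,\mathsf C)=(\Phi^J)^{-1}\mathsf C$. They are indexed without repetition by the conjugacy classes of $J\le H$ and the primes $\mathsf C$ of $\mathsf{Sp}^\omega$.
- For a proper normal subgroup $J'$ of $J$, we have $\mathsf Q_H(J',\mathsf C)\subseteq\mathsf Q_H(J,\mathsf C)$ exactly when $\mathsf C=\mathsf C_{p,\infty}$ and $J/J'$ is a $p$-group.
- Balmer's map sends $\mathsf Q_H(J,\mathsf C)$ to $\mathfrak p(J,q(\mathsf C))$, where $\mathfrak p(J,q)=\{X\in A(H)\mid |X^J|\in q\mathbb Z\}$.

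Call $J\le H$ *dense* if it lies in no proper subgroup $K$ with $(K,H)\in\mathcal O_a$. For complete $\mathcal O_a$ this means $J=H$.

**Theorem 6.1.** *For $J$ dense in $H$ and a prime $\mathsf C$ of $\mathsf{Sp}^\omega$, define*
$$\mathsf P(H,J,\mathsf C)(L)=\{X\in\mathsf{Sp}_L^\omega\mid\Phi^{{}^g(J\cap K)}X\in\mathsf C\text{ whenever }K\to H\text{ and }{}^gK\le L\}.$$

1. *These are exactly the primes of $\underline{\mathsf{Sp}}_G$.*
2. *Discard the triples for which $\mathsf C=\mathsf C_{p,\infty}$ and $H$ has a proper normal subgroup $K\to H$ of $p$-power index. Then each prime occurs exactly once, up to conjugation of $(H,J)$.*
3. *We have $\mathsf P(H,J,\mathsf C)\subseteq\mathsf P(H',J',\mathsf C')$ exactly when $\mathsf Q_{H'}({}^g(J\cap K),\mathsf C)\subseteq\mathsf Q_{H'}(J',\mathsf C')$ for some $K\to H$ and some $g$ with ${}^gK\le H'$.*
4. *The map $\rho$ sends $\mathsf P(H,J,\mathsf C)$ to the prime of $\underline A_G$ defined by $(H,\mathfrak p(J,q(\mathsf C)))$. It is surjective.*

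*Proof.* The prime $\mathsf Q_H(J,\mathsf C)$ contains all objects induced from $K$ exactly when $J$ is not subconjugate to $K$ in $H$. So the geometric points are the pairs $x=(H,\mathsf Q_H(J,\mathsf C))$ with $J$ dense.

Let $K\to H$. By (N), the nonconstant elements of $\mathrm{Map}(H/K,\{0,1\})$ form a sum of proper transfers, so none is fixed by $J$. Hence $J$ acts transitively on $H/K$. The double coset formula and the diagonal equivalence of [HHR] then give $\Phi^J\mathrm{nm}_K^H\simeq\Phi^{J\cap K}$. Therefore
$$x|_K=(K,\mathsf Q_K(J\cap K,\mathsf C)).$$
If $K$ is normal, then $J/(J\cap K)\cong H/K$, so the discarded triples are exactly the non-reduced ones. Parts (1)–(3) follow from Theorem 3.7 and Lemma 3.2.

The formula in (4) follows from the proof of Theorem 4.5 and Proposition 4.3(1). For surjectivity, let $(H,\mathfrak p)$ be a geometric point of $\underline A_G$. By Dress [Dre], we can write $\mathfrak p=\mathfrak p(J,q)$ with $[H/J]\notin\mathfrak p$. Then $[H/J]$ is not a proper transfer, so $J$ is dense. ∎

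Together with Theorem 3.8, this classifies the ideals of $\underline{\mathsf{Sp}}_G$. Hill [Hil] earlier studied closure of thick ideals under norms, with explicit conditions for cyclic $p$-groups.

**Example 6.2.** In the complete case write $\mathsf P(H,p,n)=\mathsf P(H,H,\mathsf C_{p,n})$. Consider chains $K=K_0\trianglelefteq\dots\trianglelefteq K_r=H'$ whose quotients are cyclic $p$-groups and whose first term is subconjugate to $H$ in $G$. Then
$$\mathsf P(H,p,n)\subseteq\mathsf P(H',p,n')\iff\text{some such chain has }n\ge n'+r.$$
To see this, apply Theorem 6.1(3) and the reduction of Balmer inclusions to $p$-groups in [BS]. For a $p$-group $H'$, we have $\mathsf Q_{H'}(K,\mathsf C_{p,n})\subseteq\mathsf Q_{H'}(H',\mathsf C_{p,n'})$ exactly when some such chain from $K$ has $n\ge n'+r$. This is proved in [BHN+] for abelian groups. The general case, proposed by Kuhn and Lloyd, is the theorem of the preprint [OAI]. Nothing else in this paper depends on that preprint.

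**Example 6.3.** For $G=C_2$ we recover the primes listed in [BQS, §7], and $\rho$ is the map found there to be discontinuous for the Nakaoka topology. In the complete case, the primes at $2$ form a single chain
$$\mathsf P(e,2,1)\supsetneq\mathsf P(C_2,2,1)\supsetneq\mathsf P(e,2,2)\supsetneq\mathsf P(C_2,2,2)\supsetneq\cdots\supsetneq\mathsf P(e,2,\infty)=\mathsf P(C_2,2,\infty).$$
Every second inclusion, and the final equality, come from blueshift. They should be added to the picture of the Tambara spectrum in [BQS, §7.4].

## 7. Affine examples

In this section the pair is complete.

**Theorem 7.1.** *Let $E$ be $KU_G$ or a Borel-equivariant Lubin–Tate theory, and let $\mathcal K$ be the Tambara tt-category of compact $E$-modules. Then*
$$\bar\rho\colon\mathrm{Spc}(\mathcal K)\to\mathrm{Spec}^{\mathrm{loc}}(\underline\pi_0E)$$
*is an isomorphism of locally Tambara-ringed spaces. For $E=KU_G$, the map $\rho$ is a bijection onto the Nakaoka primes of the representation ring Tambara functor.*

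*Proof.* The spectrum $KU_G$ is $G$-commutative [Joa], as is the Borel spectrum of any commutative ring spectrum. In both cases $\mathcal K(G)$ is rigid, and $\rho_G$ is a homeomorphism by [BCH+]. Apply Theorem 5.6(3). The last assertion follows from Proposition 4.3(1). ∎

The hypothesis of Theorem 5.6(3) fails for equivariant perfect complexes in the modular case. For a field $k$ with trivial action, the top level has the homogeneous spectrum of $H^*(G;k)$ as its Balmer spectrum (see [Bal10]), while the endomorphism ring of its unit is $k$. Once norms are taken into account, the Hopkins–Neeman–Thomason theorem holds in all characteristics.

**Theorem 7.2.** *Let $B$ be a commutative $G$-ring and let $\mathcal K(H)=\mathrm{Perf}([\mathrm{Spec}(B)/H])$. Then $\bar\rho$ identifies $\mathrm{Spc}(\mathcal K)$ with the affine Tambara scheme of the fixed point Tambara functor $H\mapsto B^H$. Its underlying space is $\mathrm{Spec}(B^G)$.*

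*Proof.* We have $R_{\mathcal K}(H)=B^H$. For $f\in B^G$, the element $f^\sharp$ is a positive power of $f$, so $\pi$ is a homeomorphism. By [Tho], $\mathrm{Spc}(\mathcal K(e))=\mathrm{Spec}(B)$. The surjection $\mathrm{Spec}(B)\to\mathrm{Spec}(B^G)$ factors through $\rho_G$, so $\rho_G$ is surjective. It remains to check the condition of Theorem 5.6(2).

Let $a\in\mathsf P(G)$. The ideal $\mathsf P(e)$ is the intersection of one $G$-orbit of Balmer primes, and the support of the underlying complex of $a$ is a closed set missing this orbit. Prime avoidance gives $f_0\in B$ vanishing on that support, with $\mathrm{cone}(f_0)\in\mathsf P(e)$. By Theorem 4.5, $f_0$ is regular modulo $\rho(\mathsf P)$. Hence so is every power of $f=\mathrm{nm}_e^G(f_0)$, and $\mathrm{cone}(f^n)\in\mathsf P(G)$ for all $n$.

The underlying complex of $a^\vee\otimes a$ is perfect and becomes acyclic on inverting $f$. So its cohomology is bounded and is killed by a power of $f$. The homotopy fixed point spectral sequence gives $\mathrm{End}(a)$ a finite filtration by subquotients of the groups $H^s(G;H^{-s}(a^\vee\otimes a))$. Therefore $f^n\cdot\mathrm{id}_a=0$ for some $n$. Then $a$ is a summand of $a\otimes\mathrm{cone}(f^n)$, as required. ∎

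## References

- [Bal05] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005).
- [Bal10] P. Balmer, *Spectra, spectra, spectra – tensor triangular spectra versus Zariski spectra of endomorphism rings*, Algebr. Geom. Topol. 10 (2010).
- [BCH+] T. Barthel, N. Castellana, D. Heard, N. Naumann and L. Pol, *Quillen stratification in equivariant homotopy theory*, Invent. Math. (2025); arXiv:2301.02212.
- [BH] A. Blumberg and M. Hill, *Bi-incomplete Tambara functors*, in Equivariant Topology and Derived Algebra, Cambridge Univ. Press, 2022.
- [BHN+] T. Barthel, M. Hausmann, N. Naumann, T. Nikolaus, J. Noel and N. Stapleton, *The Balmer spectrum of the equivariant homotopy category of a finite abelian group*, Invent. Math. 216 (2019).
- [BQS] S. Balchin, J. D. Quigley and B. Spitz, *Spectra of bi-incomplete Tambara functors*, arXiv:2605.07895.
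- [BS] P. Balmer and B. Sanders, *The spectrum of the equivariant stable homotopy category of a finite group*, Invent. Math. 208 (2017).
- [CCM+] M. Calle, D. Chan, D. Mehrle, J. D. Quigley, B. Spitz and D. Van Niel, *The spectrum of the Burnside Tambara functor*, arXiv:2506.10727.
- [CMQ+] D. Chan, D. Mehrle, J. D. Quigley, B. Spitz and D. Van Niel, *On the Tambara affine line*, arXiv preprint (2024).
- [CS] D. Chan and B. Spitz, *Radicals and nilpotents in equivariant algebra*, arXiv:2601.23247.
- [Del] I. Dell'Ambrogio, *Green 2-functors*, Trans. Amer. Math. Soc. 375 (2022).
- [DP] B. Day and C. Pastro, *Note on Frobenius monoidal functors*, New York J. Math. 14 (2008).
- [Dre] A. Dress, *A characterisation of solvable groups*, Math. Z. 110 (1969).
- [EH] E. Elmanto and R. Haugseng, *On distributivity in higher algebra I: the universal property of bispans*, Compos. Math. 159 (2023).
- [Hea] D. Heard, *A point-free approach to the Nakaoka spectrum of a Tambara functor*, arXiv:2604.19313.
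- [HHR] M. Hill, M. Hopkins and D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
- [Hil] M. Hill, *Equivariant chromatic localizations and commutativity*, J. Homotopy Relat. Struct. 14 (2019).
- [Hoc] M. Hochster, *Prime ideal structure in commutative rings*, Trans. Amer. Math. Soc. 142 (1969).
- [Joa] M. Joachim, *Higher coherences for equivariant K-theory*, in Structured Ring Spectra, Cambridge Univ. Press, 2004.
- [Lew] L. G. Lewis, *The theory of Green functors*, unpublished notes (1980).
- [Nak12a] H. Nakaoka, *Ideals of Tambara functors*, Adv. Math. 230 (2012).
- [Nak12b] H. Nakaoka, *On the fractions of semi-Mackey and Tambara functors*, J. Algebra 352 (2012).
- [OAI] OpenAI, *Cyclic length and chromatic fixed-point loss*, preprint (2026), github.com/openai/math.
- [Tho] R. Thomason, *The classification of triangulated subcategories*, Compos. Math. 105 (1997).
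- [Wis] N. Wisdom, *The subgroup stratification of Nakaoka spectra*, arXiv:2508.09360.
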